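\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\Hom{\mathrm{Hom}}
\def\Aut{\mathrm{Aut}}
\def\Mod{\mathrm{Mod}}
\def\Der{\mathrm{Der}}
\def\der{\mathrm{der}}
\def\Set{\mathsf{Set}}
\def\op{\mathrm{op}}
\def\id{\mathrm{id}}
\def\MMM{\mathscr{M}}
\def\AAA{\mathscr{A}}
\def\SSS{\mathscr{S}}
\def\GGG{\mathscr{G}}
\def\bbZ{\mathbb{Z}}
\def\bbK{\mathbb{K}}
\def\sk{\vspace{2mm}}
\newcommand{\bol}[1]{{\boldsymbol{#1}}}

\title{Infinitesimal automorphisms of toric noncommutative spaces\\ by comparison of coefficients}
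\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Barnes, Schenkel and Szabo which identifies the Lie algebra of the automorphism group of a toric noncommutative space with the braided derivations of its function algebra. The proof expands a tangent vector in a basis of the test algebra and observes that the coefficients are braided derivations, almost all of them zero.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{\label{sec:intro}Introduction and summary}
A toric noncommutative space $X_A$ is described by a finitely presented algebra $A$ that is commutative up to the braiding of a cotriangular torus Hopf algebra $H$. Noncommutative tori and Connes--Landi spheres are of this type. The role of vector fields on $X_A$ is played by the braided derivations $\der(A)$, which are used in noncommutative differential geometry \cite{BSS2} and gauge theory \cite{ALP}.
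\sk

Barnes, Schenkel and Szabo \cite{BSS} constructed an automorphism group $\Aut(X_A)$, as a sheaf on the category of toric noncommutative spaces, and proved that $\der(A)$ describes its Lie algebra. Their main result \cite[Sections 7 and 8]{BSS} is an isomorphism
\begin{flalign}\label{eqn:main}
\big(B\otimes\der(A)\big)^{\bol{0}}\;\simeq\; T_e\Aut(X_A)(X_B)
\end{flalign}
of Lie algebras over the coinvariants $B^{\bol{0}}$, natural in the test algebra $B$. To prove it, they fix a presentation of $A$, introduce auxiliary partial derivatives for each $B$, write both sides as solution spaces of Jacobian equations, and match the two systems through a chain of isomorphisms of `decomposable' comodules. Separate calculations show that the comparison map is well defined, that each side is a Lie algebra, and that the brackets agree. An appendix develops decomposable comodules and embeds them fully faithfully into sheaves of modules, so that \eqref{eqn:main} determines $\der(A)$. We know of no other proof.
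\sk

We prove the same theorem, over any field and for any cotriangular structure on $H$, from one observation. A tangent vector at the identity is an ordinary derivation $v:A\to B\otimes A$. Write $v=\sum_\alpha b_\alpha\otimes L_\alpha$ in a homogeneous basis $(b_\alpha)$ of $B$. Then \emph{the coefficient of $b_\alpha$ in the Leibniz rule for $v$ is the braided Leibniz rule for $L_\alpha$}, and the sum is finite because $A$ is finitely generated. This shows at once that the comparison map is well defined, injective and surjective, without reference to the relations of $A$. The Lie algebra axioms on both sides are inherited from an ordinary commutator. No theory of decomposables is needed, since every $H$-comodule is a graded vector space, and full faithfulness follows from a second comparison of coefficients. Partial derivatives appear only in the check that our definition of $\der(A)$ agrees with that of \cite{BSS}.
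\sk

The framework and the statements are due to \cite{BSS}, but none of the results of that paper is assumed. Our tools are classical. The graded language is that of Scheunert \cite{Scheunert}. Dual numbers are the usual means of computing the Lie algebra of an automorphism functor, see \cite[II, \S4]{DG}, and \cite{GZ} for Lie superalgebras. The finiteness argument is the familiar proof that $\Hom(M,-)$ preserves direct sums for a finitely generated module $M$. Absorbing a braiding into auxiliary parameters is the `even rules' principle of Deligne and Morgan \cite[\S1.7]{DM}, and the embedding theorem is a version of it; see \cite[Theorem 2.2]{BIP} for $\bbZ_2^n$-gradings.
\sk

The paper is organized as follows. Section \ref{sec:prelim} translates $H$-coactions into gradings. In Section \ref{sec:sheaves} we set up the sheaves that occur in the theorem, and in Section \ref{sec:aut} we describe $\Aut(X_A)$ and its tangent vectors. The isomorphism \eqref{eqn:main} is proved in Section \ref{sec:der}. Appendix \ref{app:technical} contains the comparison of definitions and the embedding theorem.

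\section{\label{sec:prelim}Hopf algebra preliminaries}
Fix a field $\bbK$. The torus Hopf algebra $H$ is the group algebra of $\bbZ^n$, with group-like basis $(t_{\bol{m}})$. A cotriangular structure $R$ on $H$ amounts to a function $\chi(\bol{m},\bol{m}'):=R(t_{\bol{m}}\otimes t_{\bol{m}'})\in\bbK^\times$ which is a character in each argument and satisfies $\chi(\bol{m},\bol{m}')\,\chi(\bol{m}',\bol{m})=1$. In particular
\begin{flalign}\label{eqn:chi}
\chi(-\bol{m},\bol{m}')=\chi(\bol{m},-\bol{m}')=\chi(\bol{m}',\bol{m})~.
\end{flalign}

Let $(V,\rho)$ be a left $H$-comodule and put $V^{\bol{m}}:=\{u\in V:\rho(u)=t_{\bol{m}}\otimes u\}$. If $\rho(u)=\sum_{\bol{m}} t_{\bol{m}}\otimes u_{\bol{m}}$, then $u_{\bol{m}}\in V^{\bol{m}}$ by coassociativity and $u=\sum_{\bol{m}} u_{\bol{m}}$ by counitality. As the $t_{\bol{m}}$ are linearly independent, $V=\bigoplus_{\bol{m}}V^{\bol{m}}$. Hence the category ${}^H\MMM$ of left $H$-comodules is the category of $\bbZ^n$-graded vector spaces and degree-preserving linear maps. In the terminology of \cite{BSS}, every comodule is decomposable. We write $|u|$ for the degree of a homogeneous element, and let such elements stand for their degrees in the arguments of $\chi$.
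\sk

The category ${}^H\AAA$ consists of the graded unital associative algebras in which
\begin{flalign}\label{eqn:comm}
a\,a'=\chi(a',a)\,a'\,a
\end{flalign}
for all homogeneous $a,a'$. Its free object $F_{\bol{m}_1,\dots,\bol{m}_N}$ has generators $x_i$ of degree $\bol{m}_i$ and relations $x_i\,x_l=\chi(x_l,x_i)\,x_l\,x_i$. The quotients of these algebras by finitely many homogeneous relations form, up to isomorphism, the full subcategory ${}^H\AAA_{\mathrm{fp}}$. From now on $A$ and $B$ denote objects of ${}^H\AAA_{\mathrm{fp}}$. Their coproduct $B\sqcup A$ is $B\otimes A$ with multiplication
\begin{flalign}\label{eqn:product}
(b\otimes a)\,(b'\otimes a')=\chi(b',a)~b\,b'\otimes a\,a'~.
\end{flalign}
By \eqref{eqn:comm}, $B^{\bol{0}}$ is central in $B$. Adjoining a central variable of degree $\bol{0}$ gives the objects $B[z]$, $B[\epsilon]:=B[z]/(z^2)$ and, for $s\in B^{\bol{0}}$, the localization $B[s^{-1}]:=B[z]/(s\,z-1)$.

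\section{\label{sec:sheaves}Generalized toric noncommutative spaces}
Toric noncommutative spaces $X_B$ are the objects of ${}^H\SSS:=({}^H\AAA_{\mathrm{fp}})^{\op}$. A presheaf on ${}^H\SSS$ is thus a functor $Y:{}^H\AAA_{\mathrm{fp}}\to\Set$, and we write $Y(B)$ for $Y(X_B)$.
\begin{defi}
A presheaf $Y$ is a sheaf if
\begin{flalign}
Y(B)\longrightarrow\prod_i\,Y\big(B[s_i^{-1}]\big)\rightrightarrows\prod_{i,l}\,Y\big(B[(s_i\,s_l)^{-1}]\big)
\end{flalign}
is an equalizer for every $B$ and every finite family $s_i\in B^{\bol{0}}$ that generates the unit ideal of $B$. The category of sheaves is denoted by ${}^H\GGG$.
\end{defi}

An algebra $A$ and a comodule $V$ define presheaves
\begin{flalign}
\underline{X_A}(B):=\Hom_{{}^H\AAA}(A,B)\quad,\qquad j(V)(B):=(B\otimes V)^{\bol{0}}~.
\end{flalign}
\begin{propo}\label{propo:sheaves}
Both $j(V)$ and $\underline{X_A}$ are sheaves. For any sheaf $Y$, the exponential object $Y^{\underline{X_A}}$ in ${}^H\GGG$ is $Y(-\sqcup A)$.
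\end{propo}
\begin{proof}
We use the gluing lemma of commutative algebra \cite[Proposition II.5.1]{Hartshorne}: if finitely many elements $s_i$ generate the unit ideal of a commutative ring, then every module $M$ is the equalizer of $\prod_i M[s_i^{-1}]\rightrightarrows\prod_{i,l}M[(s_i\,s_l)^{-1}]$. It applies to the ring $B^{\bol{0}}$, as one sees by taking the degree $\bol{0}$ part of a relation $\sum_i b_i\,s_i=1$. The choice $M=(B\otimes V)^{\bol{0}}$ gives the sheaf condition for $j(V)$. The choice $M=B$ gives an equalizer of graded algebras, and hence the sheaf condition for $\underline{X_A}$.

By Yoneda's Lemma, the exponential in presheaves is $B\mapsto\Hom(\,\underline{X_B}\times\underline{X_A}\,,Y)=Y(B\sqcup A)$. It is a sheaf because $B[s^{-1}]\sqcup A=(B\sqcup A)[(s\otimes 1)^{-1}]$, so it is also the exponential in ${}^H\GGG$.
\end{proof}

The line object $\underline{K}:=\underline{X_{F_{\bol{0}}}}$ is the sheaf of rings $B\mapsto B^{\bol{0}}$. Objects of $\Mod_{\underline{K}}({}^H\GGG)$ are sheaves $Y$ with natural $B^{\bol{0}}$-module structures on the sets $Y(B)$, and morphisms are natural $B^{\bol{0}}$-linear maps. Multiplication in $B$ makes $j$ a functor ${}^H\MMM\to\Mod_{\underline{K}}({}^H\GGG)$, with $j(\phi)_B=\id_B\otimes\phi$.

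\section{\label{sec:aut}Automorphism groups and their Lie algebras}
Every degree-preserving linear map $g:A\to B\sqcup A$ extends uniquely, along $\iota:a\mapsto 1\otimes a$, to a left $B$-linear map
\begin{flalign}
\widehat{g}:B\sqcup A\longrightarrow B\sqcup A~,~~b\otimes a\longmapsto(b\otimes 1)\,g(a)~.
\end{flalign}
By the universal property of the coproduct, $g$ is an algebra morphism if and only if $\widehat{g}$ is one. Proposition \ref{propo:sheaves} identifies these morphisms with the elements of $\underline{X_A}^{\underline{X_A}}(B)$. Composition of self-maps of $X_A$ is the monoid structure $g\bullet h=\widehat{h}\circ g$ with unit $e=\iota$. The automorphism group $\Aut(X_A)$ is the subfunctor of invertible elements, i.e.\ of those $g$ for which $\widehat{g}$ is bijective. It is a sheaf, since local inverses are unique and therefore glue.
\sk

The tangent space $T_e\Aut(X_A)$ is the fibre over $e$ of the projection $\Aut(X_A)^{\underline{D}}\to\Aut(X_A)$, where $D:=X_{\bbK[\epsilon]}$ and the projection sets $\epsilon=0$. By Proposition \ref{propo:sheaves}, it is the sheaf
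\begin{flalign}
T_e\Aut(X_A)(B)=\ker\big(\Aut(X_A)(B[\epsilon])\longrightarrow\Aut(X_A)(B)\big)~.
\end{flalign}
Let ${}^H\Der(A,B\sqcup A)$ be the $B^{\bol{0}}$-module of degree-preserving linear maps $v:A\to B\sqcup A$ with
\begin{flalign}\label{eqn:Leibniz}
v(a\,a')=v(a)\,(1\otimes a')+(1\otimes a)\,v(a')
\end{flalign}
for all $a,a'\in A$. In our notation, the bracket of \cite[Section 7]{BSS} is
\begin{flalign}\label{eqn:bracket}
[v,w]:=\widehat{v}\circ w-\widehat{w}\circ v~.
\end{flalign}
\begin{propo}\label{propo:tangent}
The map $v\mapsto\iota+\epsilon\,v$ is an isomorphism ${}^H\Der(A,-\sqcup A)\simeq T_e\Aut(X_A)$, and \eqref{eqn:bracket} makes this sheaf a Lie algebra over $\underline{K}$.
\end{propo}
\begin{proof}
The degree-preserving linear lifts of $\iota$ to $B[\epsilon]\sqcup A=(B\sqcup A)[\epsilon]$ are the maps $g=\iota+\epsilon\,v$, and $\widehat{g}=\id+\epsilon\,\widehat{v}$ always has the inverse $\id-\epsilon\,\widehat{v}$. Since $\epsilon^2=0$, the map $g$ is an algebra morphism exactly when $v$ satisfies \eqref{eqn:Leibniz}. This proves the first claim.

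Likewise, $\widehat{g}$ is an algebra morphism exactly when $\widehat{v}$ is an ordinary derivation of the associative algebra $B\sqcup A$. So $v\mapsto\widehat{v}$ identifies ${}^H\Der(A,B\sqcup A)$ with the degree-preserving left $B$-linear derivations of $B\sqcup A$, and \eqref{eqn:bracket} with their commutator. All these formulas are natural in $B$.
\end{proof}

\section{\label{sec:der}Braided derivations}
\begin{defi}\label{def:der}
A braided derivation of $A$ of degree $\bol{m}$ is a linear map $L:A\to A$ that raises degrees by $\bol{m}$ and satisfies
\begin{flalign}\label{eqn:braidedLeibniz}
L(a\,a')=L(a)\,a'+\chi(a,L)~a\,L(a')
\end{flalign}
for all homogeneous $a,a'$. These maps form a vector space $\der(A)^{\bol{m}}$, and $\der(A):=\bigoplus_{\bol{m}}\der(A)^{\bol{m}}$.
\end{defi}

In \cite{BSS} the same comodule is written in coordinates, see Lemma \ref{lem:coordinates}. We can now prove the main theorem.
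\begin{theo}\label{theo:main}
For every object $A$ in ${}^H\AAA_{\mathrm{fp}}$, the formula $\xi_B(b\otimes L)(a):=b\otimes L(a)$ defines an isomorphism
\begin{flalign}
\xi:j(\der(A))\longrightarrow{}^H\Der(A,-\sqcup A)\simeq T_e\Aut(X_A)
\end{flalign}
in $\Mod_{\underline{K}}({}^H\GGG)$.
\end{theo}
\begin{proof}
Choose a homogeneous basis $(b_\alpha)$ of the vector space $B$. A degree-preserving linear map $v:A\to B\otimes A$ has a unique expansion
\begin{flalign}
v(a)=\sum_\alpha\,b_\alpha\otimes L_\alpha(a)~,
\end{flalign}
where $L_\alpha:A\to A$ is linear of degree $-|b_\alpha|$ and the sum is finite for each $a$. By \eqref{eqn:product}, the coefficient of $b_\alpha$ in \eqref{eqn:Leibniz} reads
\begin{flalign}\label{eqn:coefficient}
L_\alpha(a\,a')=L_\alpha(a)\,a'+\chi(b_\alpha,a)~a\,L_\alpha(a')~,
\end{flalign}
and $\chi(b_\alpha,a)=\chi(a,L_\alpha)$ by \eqref{eqn:chi}. Hence $v$ satisfies \eqref{eqn:Leibniz} if and only if every $L_\alpha$ is a braided derivation. In that case almost all $L_\alpha$ are zero: almost all of them vanish on a finite set of homogeneous generators of $A$, and then on all of $A$ by \eqref{eqn:coefficient}.

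Thus ${}^H\Der(A,B\sqcup A)$ consists precisely of the maps given by the elements of
\begin{flalign}
\bigoplus_\alpha\;b_\alpha\otimes\der(A)^{-|b_\alpha|}=\big(B\otimes\der(A)\big)^{\bol{0}}~,
\end{flalign}
each arising once. In other words, $\xi_B$ is well defined and bijective. Its defining formula is $B^{\bol{0}}$-linear and natural in $B$.
\end{proof}

The braided commutator of homogeneous braided derivations is
\begin{flalign}
[L,L']:=L\circ L'-\chi(L',L)~L'\circ L~.
\end{flalign}
The bracket that it induces on $j(\der(A))(B)$, as in \cite[Section 8]{BSS}, is
\begin{flalign}\label{eqn:jbracket}
[b\otimes L,\,b'\otimes L']:=\chi(b',L)~b\,b'\otimes[L,L']=b'\,b\otimes[L,L']~,
\end{flalign}
where $|b|=-|L|$ and $|b'|=-|L'|$. The last equality uses \eqref{eqn:chi} and \eqref{eqn:comm}.
\begin{cor}\label{cor:Lie}
The braided commutator makes $\der(A)$ a Lie algebra object in ${}^H\MMM$, and $\xi$ is an isomorphism of Lie algebras over $\underline{K}$.
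\end{cor}
\begin{proof}
As $b\,b'=\chi(L',L)\,b'\,b$, definition \eqref{eqn:bracket} gives
\begin{flalign}\label{eqn:compare}
\big[\xi_B(b\otimes L),\,\xi_B(b'\otimes L')\big](a)=b'\,b\otimes LL'(a)-b\,b'\otimes L'L(a)=b'\,b\otimes[L,L'](a)~,
\end{flalign}
in agreement with \eqref{eqn:jbracket}. Given homogeneous $L,L',L''\in\der(A)$, let $b,b',b''$ be the generators of $B=F_{-|L|}\sqcup F_{-|L'|}\sqcup F_{-|L''|}$, so that $b''\,b'\,b\neq0$. Then $b'\,b$ belongs to a homogeneous basis, and \eqref{eqn:compare} exhibits $[L,L']$ as a coefficient of an element of ${}^H\Der(A,B\sqcup A)$. So $[L,L']\in\der(A)$ by \eqref{eqn:coefficient}. The coefficient of $b''\,b'\,b$ in the Jacobi identity for \eqref{eqn:bracket} is the braided Jacobi identity
\begin{flalign}
[L,[L',L'']]=[[L,L'],L'']+\chi(L',L)~[L',[L,L'']]~.
\end{flalign}
Braided antisymmetry, $[L,L']=-\chi(L',L)\,[L',L]$, holds because $\chi(L',L)\,\chi(L,L')=1$.
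\end{proof}

The functor $j$ is fully faithful by Theorem \ref{theo:embedding}, so the $\underline{K}$-module $T_e\Aut(X_A)$ in turn determines the comodule $\der(A)$. The two descriptions of infinitesimal automorphisms are therefore equivalent in the sense of \cite{BSS}.
\begin{rem}
The proof that $\xi_B$ is bijective uses only that $A$ is finitely generated, and this hypothesis cannot be omitted. Take $A=\bbK[y_1,y_2,\dots]$ and $B=\bbK[z]$, both in degree $\bol{0}$. The derivation with $v(y_i)=z^i\otimes1$ has infinitely many non-zero coefficients, so it is not in the image of $\xi_B$.
\end{rem}

\appendix

\section{\label{app:technical}Technical details for Section \ref{sec:der}}

\subsection{Braided derivations in coordinates}
Let $\pi:F=F_{\bol{m}_1,\dots,\bol{m}_N}\to A=F/(f_k)$ be a presentation with homogeneous $f_k$. Let $\partial_i$ be the braided derivation of $F$ of degree $-\bol{m}_i$ with $\partial_i(x_l)=\delta_{il}$. (The rule \eqref{eqn:braidedLeibniz} defines it on the tensor algebra, where it annihilates the commutation relations by \eqref{eqn:chi}.) In \cite[Section 8]{BSS}, an element of $\der(A)$ of degree $\bol{m}$ is a tuple $L_i\in A^{\bol{m}+\bol{m}_i}$, $i=1,\dots,N$, such that
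\begin{flalign}
\lambda:F\longrightarrow A~,~~f\longmapsto\sum_i\,L_i~\pi(\partial_i f)
\end{flalign}
annihilates every $f_k$. It acts on $A$ by $\pi(f)\mapsto\lambda(f)$, and both $\xi$ and the bracket are defined there through this action, by the formulas of Section \ref{sec:der}.
\begin{lem}\label{lem:coordinates}
This action identifies such tuples with the braided derivations of degree $\bol{m}$ of Definition \ref{def:der}.
\end{lem}
\begin{proof}
For arbitrary $L_i\in A^{\bol{m}+\bol{m}_i}$ we have $\lambda(x_i)=L_i$. Moving $L_i$ past $\pi(f)$ with \eqref{eqn:comm} gives
\begin{flalign}\label{eqn:lambda}
\lambda(f\,f')=\lambda(f)\,\pi(f')+\chi(f,\bol{m})~\pi(f)\,\lambda(f')~.
\end{flalign}
So if $\lambda$ annihilates the $f_k$, it annihilates the ideal $(f_k)$ and descends to a braided derivation whose values on the generators recover the tuple. Conversely, given $L\in\der(A)^{\bol{m}}$, put $L_i:=L(\pi(x_i))$. Then $\lambda=L\circ\pi$, since both satisfy \eqref{eqn:lambda} and they agree on generators. In particular $\lambda(f_k)=0$.
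\end{proof}

\subsection{Embedding of comodules into sheaves of modules}
\begin{theo}\label{theo:embedding}
The functor $j:{}^H\MMM\to\Mod_{\underline{K}}({}^H\GGG)$ is fully faithful.
\end{theo}
\begin{proof}
Let $\eta:j(V)\to j(W)$ be a morphism and $u\in V^{-\bol{m}}$. The algebra $F_{\bol{m}}$ is $\bbK[x]$ if $\chi(\bol{m},\bol{m})=1$ and $\bbK[x]/(x^2)$ otherwise. Expand $\eta_{F_{\bol{m}}}(x\otimes u)=\sum_k x^k\otimes w_k$ in the basis of non-zero powers of $x$, with $w_k\in W^{-k\,\bol{m}}$. Naturality along $x\mapsto b$ gives
\begin{flalign}
\eta_B(b\otimes u)=\sum_k\,b^k\otimes w_k
\end{flalign}
for all $B$ and all $b\in B^{\bol{m}}$. For $B=F_{\bol{m}}[z]$, the linearity condition $\eta_B(z\,x\otimes u)=z\,\eta_B(x\otimes u)$ becomes $\sum_k\,(z^k-z)\,x^k\otimes w_k=0$. Hence $w_k=0$ for $k\neq1$, and $\eta_B(b\otimes u)=b\otimes w_1$ for all $B$ and $b$.

Letting $u$ run through a homogeneous basis of $V$, the assignment $u\mapsto w_1$ defines an ${}^H\MMM$-morphism $\phi:V\to W$, and $\eta=j(\phi)$ by additivity. It is the only such morphism, because $x\otimes\phi(u)$ determines $\phi(u)$.
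\end{proof}
\begin{rem}
The idea of testing on $F_{\bol{m}}$ and rescaling $x$ is taken from \cite[Appendix A]{BSS}. There $x$ is rescaled by constants $c\in\bbK$, and the resulting components of $\eta$ are then compared along the maps $x\mapsto x^k$. Rescaling by an indeterminate isolates the linear term in one step. It also covers finite fields, on which the functions $c\mapsto c^k$ are not all distinct.
\end{rem}

\begin{thebibliography}{9}

\bibitem{ALP}
P.~Aschieri, G.~Landi and C.~Pagani,
``Braided Hopf algebras and gauge transformations,''
arXiv:2203.13811.

\bibitem{BSS2}
G.~E.~Barnes, A.~Schenkel and R.~J.~Szabo,
``Nonassociative geometry in quasi-Hopf representation categories II: Connections and curvature,''
J.\ Geom.\ Phys.\ {\bf 106} (2016) 234--255, arXiv:1507.02792.

\bibitem{BSS}
G.~E.~Barnes, A.~Schenkel and R.~J.~Szabo,
``Mapping spaces and automorphism groups of toric noncommutative spaces,''
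Lett.\ Math.\ Phys.\ {\bf 107} (2017) 1591--1628, arXiv:1606.04775.

\bibitem{BIP}
A.~J.~Bruce, E.~Ibargu\"engoytia and N.~Poncin,
``Linear $\bbZ_2^n$-manifolds and linear actions,''
SIGMA {\bf 17} (2021) 060, arXiv:2011.01012.

\bibitem{DM}
P.~Deligne and J.~W.~Morgan,
``Notes on supersymmetry (following Joseph Bernstein),''
in: {\it Quantum Fields and Strings: A Course for Mathematicians}, Vol.~1, Amer.\ Math.\ Soc.\ (1999) 41--97.

\bibitem{DG}
M.~Demazure and P.~Gabriel,
{\it Groupes alg\'ebriques, Tome I},
Masson and North-Holland (1970).

\bibitem{GZ}
A.~N.~Grishkov and A.~N.~Zubkov,
``Solvable, reductive and quasireductive supergroups,''
arXiv:1302.5648.

\bibitem{Hartshorne}
R.~Hartshorne,
{\it Algebraic Geometry},
Graduate Texts in Mathematics {\bf 52}, Springer (1977).

\bibitem{Scheunert}
M.~Scheunert,
``Generalized Lie algebras,''
J.\ Math.\ Phys.\ {\bf 20} (1979) 712--720.

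\end{thebibliography}

\end{document}
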